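\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newcommand\QQ{\mathbf{Q}}
\newcommand\AAA{\mathbf{A}}
\newcommand\PP{\mathbf{P}}
\newcommand\one{\mathbf{1}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\vol{\mathrm{vol}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\tr{\mathrm{tr}}
\newcommand\eps{\varepsilon}
\newcommand\f{\mathfrak}
\newcommand\lle{\preccurlyeq}
\newcommand\norm[1]{\mathcal{N}(#1)}
\DeclareMathOperator*{\EE}{\mathbf{E}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{partoftheo}{Part}

\begin{document}

\title{Trilinear forms and Burgess type subconvexity\\ over varying number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ run through the number fields of a given degree, and let $D$ be the absolute value of its discriminant. For a cuspidal representation $\pi$ of $\GL_2$ over $F$ and a Hecke character $\chi$, with coprime conductors $\f c,\f q$ and bounded archimedean parameters, we prove
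$$L(1/2,\pi\otimes\chi)\ll D^{1/2+\eps}\norm{\f c}^{1/4+\eps}\norm{\f q}^{3/8+\eps}$$
uniformly in $F$. If $\f q$ is cube-free and $\norm{\f q}\geq D^{32/25}$, then $D^{1/2}$ can be replaced by $D^{3/8}$. The main tools are a bound for a trilinear form over finite rings and an $L^4$-bound for Eisenstein series.
\end{abstract}

\section{Introduction}

The discriminant of the base field is part of the conductor of an automorphic $L$-function, so it belongs to the subconvexity problem just as the level does. Let $F$ be a number field whose discriminant has absolute value $D$. Let $\pi$ be an irreducible cuspidal representation of $\GL_2$ over $F$, of conductor $\f c$ and with unitary central character $\omega$, and let $\chi$ be a unitary Hecke character of conductor $\f q$. If $\f c$ and $\f q$ are coprime and the archimedean data are bounded, the convexity bound reads
\begin{equation}\label{convexity}
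L(1/2,\pi\otimes\chi)\ll \bigl(D^2\norm{\f c}\norm{\f q}^2\bigr)^{1/4+\eps}.
\end{equation}

For a fixed field, Maga \cite{Maga} and Wu \cite{Wu} lowered the exponent of $\norm{\f q}$ to $3/8+\theta/4$, extending the work of Blomer and Harcos \cite{BH10} on totally real fields. Here $\theta\leq 7/64$ is an exponent towards the Ramanujan--Petersson conjecture valid over all number fields; by \cite{BB} we may take $\theta=7/64$. Yang \cite{Yang23} then reached the Burgess exponent $3/8$, and remarked that his implied constant is polynomial in $D$. With an unspecified power of $D$, such a bound beats (\ref{convexity}) only when $\norm{\f q}$ exceeds an unspecified power of $D$.

We prove a Burgess type bound in which the field and the level may both vary. Let $\f q_1$ be the product of the prime powers $\f p^k\parallel\f q$ with $k\leq 2$ and $\f p\nmid\f c$.

\begin{theo}\label{main}
For every $\eps>0$,
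\begin{equation*}
L(1/2,\pi\otimes\chi)\ll (D\norm{\f{cq}})^{\eps}\,\norm{\f c\gcd(\f c,\f q)}^{1/4}\,\norm{\f q}^{3/8}\Bigl(D^{3/8}+D^{1/2}\norm{\f q_1}^{-1/8+\theta/4}\Bigr).
\end{equation*}
The implied constant, which is ineffective, depends only on $\eps$, on $[F:\QQ]$, and on an upper bound for the analytic conductors of $\pi_\infty$ and $\chi_\infty$.
\end{theo}

\begin{coro}\label{maincoro}
Assume that $\f c$ and $\f q$ are coprime. Up to a factor $O((D\norm{\f{cq}})^{\eps})$, the number $|L(1/2,\pi\otimes\chi)|\,\norm{\f c}^{-1/4}$ is at most
\begin{enumerate}
\item[(a)] $D^{1/2}\norm{\f q}^{3/8}$, for every $\f q$;
\item[(b)] $(D\norm{\f q})^{3/8}$, if $\f q$ is cube-free and $\norm{\f q}\geq D^{32/25}$;
\item[(c)] $D^{1/2}\norm{\f q}^{1/3}$, if $\f q$ is cube-free and $\norm{\f q}\leq D^{3}$.
\end{enumerate}
\end{coro}

By (a), the full Burgess saving $\norm{\f q}^{-1/8}$ over (\ref{convexity}) costs nothing in $D$ or in $\f c$. In particular, the bound is subconvex once $\norm{\f q}$ exceeds any fixed positive power of $D\norm{\f c}$. For bounded $\f c$, (b) is the Burgess exponent $3/16$ in the whole conductor $D^2\norm{\f q}^2$. In (c) the saving over convexity is $\norm{\f q}^{-1/6}$, that of the Weyl bound, with no self-duality assumption.

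One would like to have (b) for all $F$ and all $\f q$, and we do not prove this: for $\f q=\f o$, Theorem \ref{main} returns the convexity bound. Nor do we lower the exponent $3/8$ over a fixed field, where we obtain a new proof of Yang's exponent, free of amplification.

Over $\QQ$, the exponent $3/8$ is due to Bykovski\u{\i} \cite{Byk} and to Blomer and Harcos \cite{BH08}. Subconvexity in all aspects over a fixed field was proved by Michel and Venkatesh \cite{MV}; see \cite{Yang26} for an explicit exponent, again with an unspecified power of $D$.

Our proof writes $L(1/2,\pi\otimes\chi)^2$ as the period of a cusp form against two Eisenstein series. Estimating $L$-functions through such trilinear periods is an idea of Bernstein and Reznikov \cite{BR} and of Venkatesh \cite{Ven}. After averaging over the test vectors at $\f q$, the integrand becomes, at each point, the value of an explicit trilinear form on functions modulo $\f q$. The Burgess saving comes from a purely local bound for this form, Theorem \ref{trilinear}. In particular we never need small prime ideals in $F$. At a prime modulus we estimate a $6j$ symbol (cf.\ \cite{VW}), by means of character sums akin to those of \cite{CI,PY}. At prime powers we use microlocalized vectors, in the spirit of \cite{Nel18}.

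What remains is to bound the $L^4$-norm of a single Eisenstein series in terms of $D$. For this we use a cubic moment and the nonnegativity of central values, as Conrey and Iwaniec \cite{CI} do. We reach the cubic moment through the period form of Motohashi's formula \cite[Section 4.5]{MV}, \cite{Nel19}, regularized as in \cite{Zag}.

\subsection{The number field}

Implied constants may depend on the data listed in Theorem \ref{main} and on nothing else. We fix a small $\eps>0$, and $Y\lle Z$ means $|Y|\ll (D\norm{\f{cq}})^{O(\eps)}Z$. The symbol $\doteq$ means equality up to a positive factor depending only on $F_\infty$. Averages over finite sets are denoted by $\EE$.

Let $\f o$, $\f d$, $\AAA$ be the ring of integers, the different and the adele ring, and let $\AAA^1$ be the ideles of norm one. A choice of uniformizers attaches to each ideal $\f t$ a finite idele $\varpi_{\f t}$, and we put $\delta=\varpi_{\f d}$. Let $\psi$ be the standard character of $F\backslash\AAA$, and set
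$$\psi^\circ(x)=\psi(x/\delta),\qquad \psi_{\f t}(x)=\psi^\circ(x/\varpi_{\f t}).$$
Residues modulo $\f t$ are represented in $\prod_{\f p|\f t}\f o_{\f p}$, so $\psi_{\f t}$ is a primitive character of $\f o/\f t$. The norms of $\f b,\f l,\f m,\f p,\f q$ are abbreviated to $b,l,m,p,q$. Completed $L$-functions $\Lambda$, including the zeta function $\Lambda_F$, contain their gamma factors but no power of $D$.

\subsection{Matrix groups}

Let $G=\GL_2$, with its usual subgroups $Z,B,N$. Let $K=\prod_vK_v$ be the standard maximal compact subgroup of $G(\AAA)$, and let $K_{\f t}=\prod_{\f p|\f t}K_{\f p}$. We write
$$a(u)=\begin{pmatrix}u&0\\0&1\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad a_{\f t}=a(\varpi_{\f t}),$$
and $X=Z(\AAA)G(F)\backslash G(\AAA)$. The height is $H(zn(x)a(u)k)=|u|$. Sums over $\gamma$ always run through $B(F)\backslash G(F)$. Our Hecke operators are the averages
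$$T_{\f t}f(g)=\int_{K_{\f t}}f(gka_{\f t})\,dk.$$

\subsection{Measures}

The groups $\f o_{\f p}$, $\f o_{\f p}^\times$ and $K_v$ have volume $1$. On $F_\infty$ we take the self-dual measure, and on $F_\infty^\times$ the measure for which Tate's integral of the Gaussian is the gamma factor. Then $\vol(F\backslash\AAA)=D^{1/2}$. The measure on $X$ is determined by the unfolding formula
\begin{equation}\label{unfold}
\int_X\sum_\gamma f(\gamma g)\,dg=D^{1/2}\int_{F^\times\backslash\AAA^\times}\int_Kf(a(u)k)\,dk\,\frac{d^\times u}{|u|}
\end{equation}
for $f$ left invariant under $Z(\AAA)N(\AAA)B(F)$. The norm map sends the measure of $F^\times\backslash\AAA^\times$ to $V\,dt/t$ for some $V>0$. By Siegel's volume formula and the Brauer--Siegel theorem,
\begin{equation}\label{volumes}
\vol(X)\asymp D^{3/2},\qquad D^{1/2}\lle V\lle D^{1/2}.
\end{equation}

\section{Automorphic preliminaries}

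We collect the facts we need, keeping track of $D$. General references are \cite{GJ,Jac}.

\subsection{Heights}

Put $\hgt(g)=\max_\gamma H(\gamma g)$. We split $X$ into the cusp $X_c=\{\hgt>1\}$ and the bulk $X_b=\{\hgt\leq1\}$.

\begin{lemm}\label{heights}
For each $g$, at most one $\gamma$ has $H(\gamma g)>1$. For $0<h\leq1$, at most $O(1/h)$ of them have $H(\gamma g)\geq h$.
\end{lemm}
\begin{proof}
Let $\gamma\neq\gamma'$. The bottom rows $e,e'$ of $\gamma g,\gamma'g$ define two points of each $\PP^1(F_v)$, at distance $|e\wedge e'|_v/(\|e\|_v\|e'\|_v)\leq1$. By the product formula, the product of these distances is $(H(\gamma g)H(\gamma'g))^{1/2}$. This proves the first claim. It also shows that the $\gamma$ with $H(\gamma g)\geq h$ give $h$-separated points of $\PP^1(F_{\f p})$ for a prime $\f p|2$, which proves the second.
\end{proof}

In particular, (\ref{unfold}) gives
\begin{equation}\label{cuspvolume}
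\vol(X_c)\leq\int_{X_c}\hgt^{1-\eps}\lle D.
\end{equation}

\subsection{Eisenstein series}

For a Schwartz--Bruhat function $\Phi$ on $\AAA^2$, a unitary Hecke character $\eta$ and $\Re s>1$, define
$$E(g,s;\Phi,\eta)=D^{-s}\int_{F^\times\backslash\AAA^\times}\vartheta_\Phi(t,g)\,\eta(t)\,r^s\,d^\times t,\qquad \vartheta_\Phi(t,g)=\sum_{0\neq v\in F^2}\Phi(tvg),$$
where $r=r(t,g)=D|t|^2|\det g|$. Let $\hat\Phi(u)=\int\Phi(v)\psi^\circ(u\wedge v)\,dv$. Poisson summation gives
\begin{equation}\label{poisson}
\vartheta_\Phi(t,g)+\Phi(0)=r^{-1}\bigl(\vartheta_{\hat\Phi}(t',g)+\hat\Phi(0)\bigr),\qquad t'=\frac{\delta}{t\det g},\qquad r(t',g)=r^{-1}.
\end{equation}
Let $\Phi_0=\hat\Phi_0$ be the standard Gaussian times the indicator of $\hat{\f o}^2$. We write
$$E(g,s)=E(g,s;\Phi_0,1)=\Lambda_F(2s)\sum_\gamma H(\gamma g)^s,\qquad E(g)=E(g,1/2),\qquad w(g)=E(g,1+\eps).$$
By (\ref{poisson}), for all $s\neq0,1$,
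\begin{equation}\label{riemann}
D^sE(g,s)=\int_{r\geq1}\vartheta_{\Phi_0}(t,g)(r^s+r^{1-s})\,d^\times t+\frac{V}{2s(s-1)}.
\end{equation}
The function $w$ will serve as a weight. It satisfies
\begin{equation}\label{weight}
\hgt^{1+\eps}\ll w\ll1+\hgt^{1+\eps},\qquad D^{-1/2}\lle w,\qquad T_{\f t}w\leq\norm{\f t}^\eps w,\qquad \max_{|s-1|=\eps}|E(\cdot,s)|\lle w.
\end{equation}
The first bounds follow from Lemma \ref{heights}, the second and the fourth from (\ref{riemann}), and the third from $H(ka_{\f t})\leq\norm{\f t}$ and $\int_KH(ka_{\f t})\,dk=1$.

Denote by $f_N$ the constant term of $f$. If $\sigma$ is a generic automorphic representation of $\PGL_2$ with a $K$-fixed vector, we normalize its spherical Whittaker function by
$$W_\sigma(a(u))=\frac{\lambda_\sigma(u\f d)}{\norm{u\f d}^{1/2}}W_{\sigma,\infty}(u_\infty),\qquad \int_{\AAA^\times}W_\sigma(a(u))|u|^{s-1/2}d^\times u=D^{s-1/2}\Lambda(s,\sigma).$$
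Write $W_s$ for the one attached to $|\cdot|^{s-1/2}\boxplus|\cdot|^{1/2-s}$. The constant term of $E(g,s)$ is $\Lambda_F(2s)H^s+D^{1-2s}\Lambda_F(2-2s)H^{1-s}$, and the rest of its Fourier expansion is $\doteq D^{1/2-s}\sum_{\xi\in F^\times}W_s(a(\xi)g)$. Cauchy's formula on $|s-1/2|=\eps$ therefore gives
\begin{equation}\label{constantterm}
E_N=H^{1/2}(c_0+c_1\log H),\qquad c_0,c_1\lle1.
\end{equation}
The divisor bound and the usual bounds for $K$-Bessel functions give, with integrals over $\AAA^\times$ and with $|s-1|=\eps$,
\begin{equation}\label{whittaker}
\begin{gathered}
\int|W_{1/2}(a(u))||u|^{1/2+\eps}d^\times u\lle D^{1/2},\qquad \int|W_{1/2}(a(u))|^2|u|^{\eps}d^\times u\lle1,\\ \int|W_s(a(u))||u|^{1+3\eps}d^\times u\lle D.
\end{gathered}
\end{equation}

\begin{lemm}\label{fourier}
If $|u|\geq1$, then $\sum_{\xi\in F^\times}|W_{1/2}(a(\xi u))|\lle|u|^{1/2}$.
\end{lemm}
\begin{proof}
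The sum is $\ll(|u|/D)^{1/2-\eps}\sum_{v}e^{-\|v\|}$, where $v$ runs through the lattice $u_\infty(u\f d)^{-1}\subset F_\infty$. Shrinking $u_\infty$ by a real scalar increases the sum over $v$, so in estimating it we may assume $|u|=1$. The lattice then has covolume $D^{-1/2}$. The nonzero vectors of its dual have norm at least $1$, hence length $\gg1$. Poisson summation, applied to a Schwartz majorant, shows that the sum over $v$ is $O(D^{1/2})$.
\end{proof}

\subsection{The spectrum}

Let $L_{\mathrm{sp}}\subset L^2(X)$ be the closed span of the functions $\mu\circ\det$ with $\mu^2=1$. The projection onto it averages over the fibres of $\det:X\to\AAA^\times/F^\times\AAA^{\times2}$. By the definition of $\theta$,
\begin{equation}\label{gap}
\|T_{\f t}f\|_2\ll\norm{\f t}^{-1/2+\theta+\eps}\|f\|_2\qquad\text{for $K_{\f t}$-invariant }f\perp L_{\mathrm{sp}}.
\end{equation}

A $K$-invariant $f\in L^2(X)$ has an expansion $f=f_{\mathrm{sp}}+\int\langle f,\phi_\sigma\rangle\phi_\sigma\,d\sigma$, with a positive measure $d\sigma$ for which Plancherel's formula holds. Here $\sigma$ is either cuspidal or of the form $\mu\boxplus\mu^{-1}$, with $\mu$ unitary and trivial on $\det K$. The form $\phi_\sigma$ has Whittaker function $W_\sigma$ and is real-valued. In the Eisenstein case,
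\begin{equation}\label{heckenormalized}
\phi_\sigma\doteq\bar\mu(\delta)\Lambda(1,\mu^2)E_\mu(\cdot,1/2),
\end{equation}
where $E_\mu(\cdot,s)$ is the Eisenstein series of the section $zn(x)a(u)k\mapsto\mu(u)|u|^s$. We need the size of $d\sigma$ only on the \emph{principal line} $\mu=|\cdot|^{i\tau}$, where
\begin{equation}\label{density}
d\sigma\doteq\frac{d\tau}{D^{1/2}V|\Lambda_F(1+2i\tau)|^2}.
\end{equation}

We also use the following consequence of the unitarity of the intertwining operator, valid for any unitary central character. The component of a pseudo-Eisenstein series $\sum_\gamma f(\gamma g)$ orthogonal to the one-dimensional representations has squared norm at most
\begin{equation}\label{pseudo}
2\int_X\sum_\gamma|f(\gamma g)|^2\,dg.
\end{equation}

\section{Estimates for $L$-functions}

\subsection{Rankin--Selberg bounds}

Let $\sigma$ be a unitary cuspidal representation of $\GL_2$, and let $C(\sigma)$ be its analytic conductor. The bounds of Li \cite{Li} at the edge of the critical strip, applied to $L(s,\sigma\times\tilde\sigma)$ viewed as an Euler product over $\QQ$, give
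\begin{equation}\label{li}
\sum_{\f n}|\lambda_\sigma(\f n)|^2\norm{\f n}^{-1-\eps}\ll(DC(\sigma))^\eps.
\end{equation}
Thus the convexity bound holds uniformly in $F$. For the $\sigma$ in the spherical expansion above, the gamma factors decay exponentially, so
\begin{equation}\label{positivity}
0\leq\Lambda(1/2,\sigma)\lle D^{1/2}.
\end{equation}
The lower bound is Guo's theorem \cite{Guo} for cuspidal $\sigma$. In the Eisenstein case it is clear, since $\Lambda(1/2,\sigma)=|\Lambda(1/2,\mu)|^2$.

\begin{lemm}\label{rankin}
Let $\phi\in\pi$ have Whittaker function $W=\prod_vW_v$, and be fixed by the principal congruence subgroup of level $\f{cq}^2$. Suppose that $W_{\f p}(a(\delta^{-1}))=1$ for $\f p\nmid\f{cq}$, and that $\int|W_{\f p}(a(u))|^2d^\times u\ll1$ for $\f p|\f{cq}$. Then, with constants depending also on $W_\infty$,
$$\int_X|\phi|^2\bigl(w+E(\cdot,1+3\eps)\bigr)\lle D^{1/2},\qquad \|\phi\|_2^2\lle D.$$
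\end{lemm}
\begin{proof}
For $\eps'\in\{\eps,3\eps\}$, unfolding gives
$$\int_X|\phi|^2E(\cdot,1+\eps')\asymp D^{1/2}\int_K\int_{\AAA^\times}|W(a(u)k)|^2|u|^{\eps'}d^\times u\,dk.$$
The primes $\f p\nmid\f{cq}$ are covered by (\ref{li}). If $\f p|\f{cq}$, the function $u\mapsto W_{\f p}(a(u)k)$ is supported in $(\f{dcq}^2)^{-1}\f o_{\f p}$. Its $L^2$-norm does not depend on $k$, because the Kirillov model is unitary. These primes therefore contribute a factor $\lle1$. The second bound follows from the first and (\ref{weight}).
\end{proof}

\subsection{A cubic moment}

\begin{prop}\label{cubic}
We have $E^2=P+c+\Psi_0$, where $P\lle w$, $c$ is a constant, and $\|\Psi_0\|_2^2\lle D$.
\end{prop}
\begin{proof}
With $c_0,c_1$ from (\ref{constantterm}), put
$$P(g)=\mathop{\mathrm{res}}_{s=0}\frac{E(g,1+s)}{\Lambda_F(2+2s)}\Bigl(\frac{c_0^2}{s}+\frac{2c_0c_1}{s^2}+\frac{2c_1^2}{s^3}\Bigr),\qquad \Psi=E^2-P.$$
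Integrating over $|s|=\eps$, we get $P\lle w$ from (\ref{weight}). Since $P_N-E_N^2$ is a polynomial in $\log H$, the function $\Psi$ and its derivatives have logarithmic growth. We claim that $\Psi_{\mathrm{sp}}$ is a constant $c$, and that
\begin{equation}\label{coefficients}
\langle\Psi,\phi_\sigma\rangle\doteq\Lambda(1/2,\sigma)^2.
\end{equation}

If $\sigma$ is cuspidal, then $P$ does not contribute, and (\ref{coefficients}) is the Rankin--Selberg formula $\int_X\phi_\sigma E\,E(\cdot,s)\doteq D^{s-1/2}\Lambda(s,\sigma)^2$.

For the rest of the spectrum, take any prime $\f p$ and let $\Omega=(1-T_{\f p})^4$. On $H^{1+s}$, the operator $\Omega$ has an eigenvalue that vanishes to order $4$ at $s=0$. Hence $\Omega P=0$ and $\Omega(E_N^2)=0$, and so $\Omega\Psi=\Omega(E^2)$ decays rapidly. Let $\Omega(\mu,s)$ be the eigenvalue of $\Omega$ on $E_\mu(\cdot,s)$. Unfolding for large $\Re s$ gives
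$$\int_X\Omega\Psi\cdot E_\mu(\cdot,s)\doteq\Omega(\mu,s)\,D^{s-1/2}\,\bar\mu(\delta)\frac{\Lambda(s,\mu)^4}{\Lambda(2s,\mu^2)}.$$
The operator $\Omega$ is symmetric, and $\Omega(\mu,1/2)\neq0$. Thus (\ref{coefficients}) follows from (\ref{heckenormalized}) and the functional equation $\Lambda(1/2,\mu)=\mu(\delta)\Lambda(1/2,\bar\mu)$. If $\mu\neq1$ is quadratic, the residue at $s=1$ shows that $\Omega\Psi\perp\mu\circ\det$. Choosing $\f p$ with $\mu(\f p)=-1$, we get $\Psi\perp\mu\circ\det$. This proves the claim.

Now consider the functional
$$\ell(f)=\int_{u\in F^\times\backslash\AAA^\times,\ |u|\geq1}(f-f_N)(a(u))\,d^\times u.$$
By (\ref{constantterm}) and Lemma \ref{fourier}, the integrand of $\ell(E^2)$ is $\lle|u|^{1/2+\eps}\sum_\xi|W_{1/2}(a(\xi u))|$. The first bound in (\ref{whittaker}) then gives $\ell(E^2)\lle D^{1/2}$, and the third gives $\ell(P)\lle D^{1/2}$. For each fixed $F$, the functional $\ell$ is continuous for an $L^2$-Sobolev norm on $K$-invariant functions, because $f-f_N$ decays rapidly in the cusp. We may therefore apply it termwise to the expansion of $\Psi$:
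\begin{equation}\label{ellpsi}
\int\langle\Psi,\phi_\sigma\rangle\,\ell(\phi_\sigma)\,d\sigma=\ell(\Psi)\lle D^{1/2}.
\end{equation}

Off the principal line, the constant term of $\phi_\sigma$ integrates to zero over $F^\times\backslash\AAA^1$. As $\phi_\sigma(a(u))=\phi_\sigma(a(1/u))$, Hecke's integral gives $\ell(\phi_\sigma)=\Lambda(1/2,\sigma)/2$ there.

On the principal line, both $\ell(\phi_\sigma)$ and $\Lambda(1/2,\sigma)$ are $\lle D^{1/2}(1+|\tau|)^{-A}$ for every fixed $A$. For $\ell(\phi_\sigma)$, this follows as in (\ref{whittaker}) from the decay of the Bessel functions in $\tau$. The classical zero-free region and the Brauer--Siegel theorem give $1/\zeta_F(1+2i\tau)\lle(1+|\tau|)^\eps$. By (\ref{density}) and convexity, it follows that $\Lambda(1/2,\sigma)^2d\sigma\lle(1+|\tau|)^{O(1)}d\tau$. So the principal line contributes $\lle D^{1/2}$ both to (\ref{ellpsi}) and to the cubic moment. We conclude that
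$$\int\Lambda(1/2,\sigma)^3\,d\sigma\lle D^{1/2}.$$
With $\Psi_0=\Psi-c$, both inequalities in (\ref{positivity}) now give $\|\Psi_0\|_2^2\asymp\int\Lambda(1/2,\sigma)^4d\sigma\lle D$.
\end{proof}

\section{Norms of Eisenstein series}

We call a function $f\geq0$ on $X$ \emph{small} if $\|f\|_1+\|f\|_2^2\lle D$. This section shows that the squares of the Eisenstein series we need are dominated by $w$ plus a small function. Throughout, $\f m$ is a divisor of $\f{cq}^2$.

\subsection{Ramified Eisenstein series}

Fix a Schwartz function $\Phi_\infty$ on $F_\infty^2$, on which the constants may depend, and let $\eta$ be any unitary Hecke character. Let $\varphi$ run through an orthonormal basis of the $\f m$-periodic functions in $L^2(\hat{\f o}^2)$, and put
$$\mathcal E(g)=\frac1m\sum_\varphi|E(g,1/2;\Phi_\infty\otimes\varphi,\eta)|^2.$$
This does not depend on the basis.

\begin{lemm}\label{family}
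We have $\mathcal E\lle1+\sum_{\f t|\f m}T_{\f t}(E^2)$ and $\int_{X_b}\mathcal E\lle D$.
\end{lemm}
\begin{proof}
The dilation $\Phi_\infty(v)\mapsto\Phi_\infty(2v)$ multiplies $\Phi_\infty(0)$ by $1$ and $\hat\Phi_\infty(0)$ by $4^{-[F:\QQ]}$. It multiplies the Eisenstein series by a number of modulus $2^{-[F:\QQ]}$. Applying a quadratic polynomial in this dilation, we may assume $\Phi_\infty(0)=\hat\Phi_\infty(0)=0$.

Let $E^+(g;\Phi,\eta)$ be the part $r\geq1/m$ of the integral defining the Eisenstein series, at $s=1/2$. Apply (\ref{poisson}) to the other part and substitute $\varpi_{\f m}t'$ for $t'$. Up to a factor of modulus $1$, it becomes $E^+(g;\hat\Phi_\infty\otimes\varphi^*,\bar\eta)$, where $\varphi^*(v)=m\hat\varphi(v/\varpi_{\f m})$. The map $\varphi\mapsto\varphi^*$ is unitary on our space, so it suffices to prove both bounds with $E^+$ in place of the Eisenstein series.

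Only the $\bar\eta$-isotypic subspace for the action of $\hat{\f o}^\times$ contributes. It has an orthonormal basis of $\lle m$ functions $\varphi$, supported on distinct orbits. An orbit is the set of generators of a cyclic submodule of $(\f o/\f m)^2$, isomorphic to $\f o/\f t$ for some $\f t|\f m$. The preimage of this submodule is a lattice $\hat{\f o}^2h^{-1}$ of volume $\nu=\norm{\f t}/m^2$, and $\varphi\lle\nu^{-1/2}$. As the submodule varies with $\f t$ fixed, $h$ runs through the cosets defining $T_{\f t}$, modulo the centre. Since $r(t,gh)=r(t,g)/\nu$ and $m\nu\leq1$, we obtain, term by term in $v\in F^2$,
\begin{equation}\label{domination}
E^+(g;\Phi_\infty\otimes\varphi,\eta)\lle D^{-1/2}\int_{r(t,gh)\geq1}\vartheta_{\Phi_1}(t,gh)\,r(t,gh)^{1/2}d^\times t,\qquad \Phi_1=|\Phi_\infty|\otimes\one_{\hat{\f o}^2}.
\end{equation}
For any $A$, we can majorize $\Phi_1$ by a multiple of $\sum_{j\geq0}2^{-Aj}\Phi_0(2^{-j}\cdot)$, the dilations being at infinity. After rescaling $t$, the $j$-th term is an integral over $r\geq2^{-O(j)}$. On the part $r\leq1$ we use $\vartheta_{\Phi_0}(t,\cdot)\leq r^{-1}(\vartheta_{\Phi_0}(t',\cdot)+1)$. By (\ref{riemann}) at $s=1/2$, the right-hand side of (\ref{domination}) is then $\ll|E(gh)|+VD^{-1/2}$. This proves the first bound.

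For the second, write $E^+=\sum_\gamma f(\gamma g)$, where $f$ collects the vectors $v=(0,*)$. Inserting $r(t,gh)^\alpha\geq1$ in (\ref{domination}), we get
$$f(g)\lle H(gh)^{1/2}(DH(gh))^\alpha\qquad\text{for every fixed }\alpha>0.$$
Put $f_b=f\one_{H\leq1}$ and $f_c=f\one_{H>1}$. We have $H(gh)\leq mH(g)$ and $\int_KH(kh)^{1/2+\eps}dk\leq1$. Taking $\alpha=\eps$ and using (\ref{unfold}), we find
$$\int_X\sum_\gamma|f_b(\gamma g)|^2dg\lle D,\qquad \int_X\sum_\gamma|f_c(\gamma g)|\,dg\lle D.$$
On $X_b$, the function $E^+$ agrees with the bounded function $\sum_\gamma f_b(\gamma g)$. By (\ref{pseudo}), only its one-dimensional components remain to be bounded.

The function $f$ is left invariant under $a(\AAA^1)$. So only a character $\mu\circ\det$ with $\mu$ trivial on $\AAA^1$ and $\mu^2=\bar\eta$ can occur, and there is at most one. The pairing of $f$ with it is a multiple of $\hat\Phi_\infty(0)=0$. Hence the pairing of $f_b$ is minus that of $f_c$, and this component has squared norm $\lle D^2/\vol(X)\ll D$.
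\end{proof}

\subsection{The fourth moment}

Write $E=E^b+E^c$, where $E^c(g)=\sum_\gamma E_N(\gamma g)\one_{H(\gamma g)>1}$. By (\ref{weight}) and (\ref{constantterm}), $(E^c)^2\lle w$.

\begin{prop}\label{fourth}
The function $(E^b)^2$ is small. Moreover, $\mathcal E\lle\beta+w\one_{X_c}$ for a small function $\beta$.
\end{prop}
\begin{proof}
On $X_c$ we have $(E^b)^2\lle\hgt$ by Lemma \ref{fourier}. Parseval's identity on $F\backslash\AAA$ and (\ref{whittaker}) give $\int_{X_c}(E^b)^2\hgt\lle D^{1/2}$. So the cusp contributes $\lle D^{1/2}$ to both moments.

On $X_b$ we have $E^b=E$, and $\int_{X_b}E^2\lle D$ by Lemma \ref{family} with $\f m=\f o$. Apart from finitely many fields, which we absorb in the constants, $\vol(X_b)\asymp D^{3/2}$. Integrating the identity of Proposition \ref{cubic} over $X_b$ then gives $c\lle1$. Hence, on $X_b$, we have $E^2\lle1+|\Psi_0|$, and therefore $E^4\lle E^2+\Psi_0^2$. This proves the first claim.

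The second follows from Lemma \ref{family} and (\ref{weight}), with $\beta=\min(\mathcal E,1)\one_{X_b}+\sum_{\f t|\f m}T_{\f t}((E^b)^2)$.
\end{proof}

\subsection{Oscillating sums of translates}

This subsection is needed only for the part of $\f q$ outside $\f q_1$. Let $I\subseteq K_{\f m}$ consist of the matrices that are upper triangular modulo every $\f p|\f m$. For a right $I$-invariant function $f$ on $X$, define
$$Sf(g)=m^{-1/2}\sum_{t\bmod\f m}\psi_{\f m}(t)f(gn(t)a_{\f m}).$$

\begin{prop}\label{oscillating}
We have $|SE|^2\lle w+h$ for a small function $h$ which is $K_{\f p}$-invariant for all $\f p\nmid\f m$.
\end{prop}

We begin with a local estimate. Let $R=\f o/\f t$, and let $\mathcal P$ be the set of pairs $(x,x')\in\PP^1(R)^2$ that are distinct modulo every $\f p|\f t$. We identify $s\in R$ with the line through the column $(s,1)^T$. For a function $\Psi$ on $\mathcal P$ and $k\in G(R)$, put
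$$\mathcal A\Psi(k)=\frac1{|R|}\sum_{s,s'\in R,\ s-s'\in R^\times}\psi_{\f t}(s-s')\,\Psi(ks,ks').$$

\begin{lemm}\label{radon}
We have $\EE_k|\mathcal A\Psi(k)|^2\ll\norm{\f t}^\eps\,\EE_{\mathcal P}|\Psi|^2$.
\end{lemm}
\begin{proof}
The operator is a tensor product, so it is enough to show that its norm is $O(1)$ for $\f t=\f p^i$. Attach to $(x,x')$ the binary quadratic form $Q(u)=(u\wedge x)(u\wedge x')/(x\wedge x')$, which has discriminant $1$. Let $u$ be the first column of $k$. The pairs occurring in $\mathcal A\Psi(k)$ are those with $Q(u)\in R^\times$, and then $s-s'=\det k/Q(u)$. Expand the square and note that $|\mathcal P|\asymp|R|^2$. We must show that the matrix
$$\mathcal K(Q,Q')=\EE_{u\text{ primitive}}\ \EE_{\xi\in R^\times}\one_{Q(u),Q'(u)\in R^\times}\,\psi_{\f t}\bigl(\xi(Q-Q')(u)\bigr),$$
indexed by $\mathcal P$, has norm $O(1)$.

Write $v$ for the valuation at $\f p$. Lift the pairs to $\f o_{\f p}$, and suppose that $Q-Q'$ has content $\f p^j$. In a basis beginning with $u$, let $(A,B,C)$ and $(A',B',C')$ be the coefficients of the two forms. Equality of the discriminants gives
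$$4A(C-C')=(B+B')(B-B')-4C'(A-A').$$
If $A$ is a unit, it follows that $\min(v(A-A'),v(B-B'))\leq j+v(4)$. So the gradient of $\xi(Q-Q')(u)$ in $(\xi,u)$ has valuation at most $j+v(4)$ throughout the range of summation. Translating $(\xi,u)$ by $\f p^{\lceil(i-j)/2\rceil}$, we find that $\mathcal K(Q,Q')=0$ if $i-j\geq2v(4)+2$. For $\f p|2$, this leaves $O(1)$ entries in each row, and we are done.

Let $\f p$ be odd and $i\geq2$. Then $\mathcal K$ splits into blocks according to $Q$ modulo $\f p^{i-1}$. In suitable coordinates, a block consists of the forms $u_1u_2+\varpi_{\f p}^{i-1}(\alpha_1u_1^2+\alpha_2u_2^2)$, with $\alpha_1,\alpha_2$ modulo $\f p$. The distribution of $(\xi u_1^2,\xi u_2^2)$ on $(\f o/\f p)^2$, for units $u_1,u_2$, has density $O(1)$. By Parseval's identity, the block has norm $O(1)$.

Finally let $\f p$ be odd and $i=1$, and let $\lambda$ be the quadratic character of $R$. If $Q,Q'$ belong to $(x,x'),(y,y')$, then $Q-Q'$ has discriminant
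$$\Delta=\frac{4(x\wedge y)(x'\wedge y')}{(x\wedge x')(y\wedge y')}.$$
Counting the zeros of $Q-Q'$ gives $\mathcal K=(p\lambda(\Delta)+3)/(p^2-1)$ when the four points are distinct, and $\mathcal K\ll1/p$ whenever $Q\neq Q'$. Hence $\mathcal K-p\lambda(\Delta)/(p^2-1)$ has absolute row and column sums $O(1)$. The matrix $(\lambda(x\wedge y))$ has orthogonal rows of length $p^{1/2}$. Up to signs of rows and columns, $(\lambda(\Delta))$ is a submatrix of its tensor square, so it has norm at most $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oscillating}]
Let $f$ be $I$-invariant. Replacing $\psi_{\f m}(t)$ by $\psi_{\f m}(\xi t)$, with a unit $\xi$, replaces $Sf$ by a right translate. So Parseval's identity modulo $\f m$ gives $\|Sf\|_2\lle\|f\|_2$.

For the fourth moment, put $\rho_f(g)=\EE_{t\bmod\f m}|f(gn(t)a_{\f m})|^2$. For $\f o\neq\f t|\f m$, put
$$\Psi_{\f t,g}(x,x')=f(gk_xa_{\f t})\overline{f(gk_{x'}a_{\f t})},$$
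where the second column of $k_x\in K_{\f t}$ spans $x$. This is well defined by $I$-invariance. Expand $|Sf|^2$ as a sum over $t,t'$, and group the terms according to $\gcd(t-t',\f m)=\f m/\f t$. The group $\f t=\f o$ gives $\rho_f$. Any other group is the average of the right translates of $g\mapsto\mathcal A\Psi_{\f t,g}(1)$ by $n(t_0)a_{\f m/\f t}$, over $t_0$ modulo $\f m/\f t$. Since $\mathcal A\Psi_{\f t,gk}(1)=\mathcal A\Psi_{\f t,g}(k)$ for $k\in K_{\f t}$, Lemma \ref{radon} yields
\begin{equation}\label{lfour}
\|Sf\|_4^4\lle\|\rho_f\|_2^2+\sum_{\f o\neq\f t|\f m}\int_X\EE_{\mathcal P}|\Psi_{\f t,g}|^2\,dg.
\end{equation}
In particular $\|Sf\|_4\lle\|f\|_4$, so $|SE^b|^2$ is small by Proposition \ref{fourth}.

It remains to treat $E^c=\sum_\gamma e(H(\gamma g))$, where $e(H)=E_N\one_{H>1}$. Call $g$ \emph{transversal} if its bottom row $(c,d)$ has $|c|_{\f p}\geq|d|_{\f p}$ for all $\f p|\f m$. This condition is right $I$-invariant. If it fails at $\f p$, then $H(gn(t)a_{\f m})$ does not depend on $t_{\f p}$. If it holds, then
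$$H(gn(t)a_{\f m})=H(g)\,\norm{\gcd(t-t_g,\f m)}^2/m,\qquad t_g=-d/c.$$
Evaluating Ramanujan sums, with $\mu$ now the M\"obius function, we obtain
$$SE^c(g)=m^{-1/2}\sum_{\gamma g\text{ transversal}}\psi_{\f m}(t_{\gamma g})\,e^*(mH(\gamma g)),\qquad e^*(H)=\sum_{\f t|\f m}\mu(\f t)\,e\bigl(H/\norm{\f t}^2\bigr).$$
Note that $e^*(H)^2\lle H^{1+\eps}\one_{H>1}$. There is at most one term with $H(\gamma g)>1$, and it contributes $\lle w^{1/2}$. The remaining terms add up to $Sf$, where
$$f(g)=\sum_{\gamma g\text{ transversal},\ H(\gamma g)\leq m}e^*(H(\gamma g)).$$
Indeed, $gn(t)a_{\f m}$ is transversal exactly when $g$ is transversal and $t\equiv t_g\pmod{\f m}$.

We apply (\ref{lfour}) to this $f$. By Lemma \ref{heights}, its defining sum has at most one nonzero term, and $\|f\|_2^2\lle D$ by (\ref{unfold}). The same lemma gives
$$\rho_f(g)\lle\sum_{1/m<H(\gamma g)\leq1}H(\gamma g)\lle1,$$
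so $\|\rho_f\|_2^2\lle\|\rho_f\|_1\lle D$. For $\f t\neq\f o$, each $\gamma$ contributes to $f(gk_xa_{\f t})$ for at most one $x$, and then $H(\gamma gk_xa_{\f t})=\norm{\f t}H(\gamma g)$. Thus, summing over heights in $(1/m,m]$,
$$\EE_{\mathcal P}|\Psi_{\f t,g}|^2\lle\sum_{\gamma\neq\gamma'}H(\gamma g)H(\gamma'g)\lle\sum_\gamma H(\gamma g),$$
because one of the two heights is at most $1$. The integral of this is $\lle D$. We may therefore take $h=|SE^b|^2+|Sf|^2$.
\end{proof}

\section{A trilinear form modulo $\f q$}

In this section $\chi$ is a primitive character of $(\f o/\f q)^\times$, extended by zero, and
$$\kappa(x,y,z)=\chi(x-y)\,\bar\chi(1-xz)\,\bar\chi(1-yz).$$
For a function $f$ modulo $\f q$ with values in a Hilbert space, $\|f\|^2=\EE_x\|f(x)\|^2$.

If $\f q=\prod\f p^k$ is squarefull, we factor it as $\f q=\f{lm}$. Here the exponent of $\f p$ in $\f l$ is $\lfloor k/2\rfloor$ for odd $\f p$, and $\lceil k/2\rceil$ for $\f p|2$. Let $\f b$ be the product of the odd $\f p$ with odd $k$. Then $\f m/\f b=\prod\f p^{\lfloor k/2\rfloor}$, and
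\begin{equation}\label{sizes}
l\asymp(q/b)^{1/2},\qquad m\asymp(qb)^{1/2}.
\end{equation}
We fix representatives modulo $\f l$. For such a representative $x$, a unit $\xi$ modulo $\f m$, and $\nu$ modulo $\f b$, put
$$\mathcal Gf(x,\xi,\nu)=m^{-1/2}\sum_{t\bmod\f m}\psi_{\f m}(\xi t)\,\psi_{\f b}(\nu t^2)\,f(x+\varpi_{\f l}t).$$

\begin{theo}\label{trilinear}
The trilinear form with kernel $\kappa$ obeys the estimates of Part \ref{partone} and Part \ref{parttwo} below.
\end{theo}

\begin{partoftheo}\label{partone}
If $\f q$ is cube-free, then for all complex functions $f_1,f_2,f_3$ modulo $\f q$,
$$\EE_{x,y,z}\kappa(x,y,z)f_1(x)f_2(y)f_3(z)\ll q^{-3/4+\eps}\|f_1\|\|f_2\|\|f_3\|.$$
\end{partoftheo}

\begin{partoftheo}\label{parttwo}
Let $\f q$ be squarefull. There is a probability measure on the triples $(x,\xi,\nu)$, depending only on $\chi$, with the following property. Let $f_1,f_2,f_3$ take values in Hilbert spaces carrying a trilinear form $[\cdot,\cdot,\cdot]$ of norm at most $1$. Let $\rho(y,z)$ be $\f l$-periodic with $|\rho|\leq1$, and put
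$$\mathcal T=\EE_{x,y,z}\kappa(x,y,z)\rho(y,z)[f_1(x),f_2(y),f_3(z)].$$
If $\|\mathcal Gf_1(x,\xi,\nu)\|\leq G_1(x)+G_2(x,\xi,\nu)$ with $G_1,G_2\geq0$, then
$$\mathcal T\ll q^{-3/4+\eps}\Bigl(\EE_{x\bmod\f l}G_1(x)+\|G_2\|_{4}\Bigr)\|f_2\|\|f_3\|,$$
where the $L^4$-norm is taken with respect to that measure.
\end{partoftheo}

\subsection{Squarefree moduli}

We first prove Part \ref{partone} for squarefree $\f q$, starting with $\f q=\f p$. Send $x,y,z$ to the vectors $(x,1),(y,1),(1,z)$. The kernel then extends to
$$\kappa(x,y,z)=\chi\Bigl(\frac{x\wedge y}{(x\wedge z)(y\wedge z)}\Bigr),$$
which is taken to be zero unless the three points of $\PP^1=\PP^1(\f o/\f p)$ are distinct. Let $U_z$ be the operator with kernel $\kappa(\cdot,\cdot,z)$ on $L^2(\PP^1)$, for the probability measure. Up to a scalar of modulus $1$, it depends only on the point $z\in\PP^1$, and $U_{gz}=gU_zg^{-1}$ for $g\in\Gamma=\PGL_2(\f o/\f p)$.

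For $z=(1,0)$, the operator $U_z$ is additive convolution by $\chi/(p+1)$. So $\|U_z\|\leq p^{-1/2}$, and both $U_z$ and $U_z^*$ annihilate the constants. We may thus regard $U_z$ as an operator on the Steinberg representation $\mathrm{St}$, and define a $\Gamma$-equivariant map
$$\mathcal M:\mathrm{End}(\mathrm{St})\to\mathrm{End}(\mathrm{St}),\qquad \mathcal M(Y)=\EE_{z\in\PP^1}U_zYU_z^*.$$

\begin{lemm}\label{sixj}
We have $\mathcal M(Y)=\mathcal M_0(Y)+\lambda_1p^{-1}\tr(Y)\,\mathrm{id}$, where $0\leq\lambda_1\leq1/p$, and $\mathcal M_0$ has norm $O(p^{-3/2})$ for the Hilbert--Schmidt structure.
\end{lemm}
\begin{proof}
We read off three facts from the character table of $\Gamma$. The space $\mathrm{End}(\mathrm{St})$ is the sum of the trivial representation and of all irreducible $\sigma$ of dimension greater than one, each taken once. The character $\Theta_\sigma$ of such a $\sigma$ is at most $1$ in modulus on nontrivial unipotent elements. On $T\setminus\{1\}$, for the split or the nonsplit torus $T$, it is a signed sum of at most two characters of $T$.

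So $\mathcal M$ acts by scalars $\lambda_\sigma$, and $0\leq\lambda_1\leq\|U_z\|^2\leq1/p$. For $\sigma\neq1$,
\begin{equation}\label{eigenvalue}
\lambda_\sigma=\EE_{g\in\Gamma}\bigl(\tau(g)-p^{-1}\bigr)\overline{\Theta_\sigma(g)},\qquad \tau(g)=\tr(\mathcal M\circ\mathrm{Ad}\,g)=\EE_z\Bigl|\EE_x\kappa(x,gx,z)\Bigr|^2.
\end{equation}
We have $\tau(1)=0$. For unipotent $g\neq1$, the sum over $x$ is a Jacobi sum unless $g$ fixes $z$, so $\tau(g)\ll1/p$. These elements contribute $O(p^{-2})$ to (\ref{eigenvalue}).

Let $t\in T\setminus\{1\}$. The sum over $x$ vanishes if $T$ fixes $z$, and the other $z$ form a single $T$-orbit. Choosing $z_0$ in this orbit, we get
$$\tau(t)=\frac{|T|}{(p+1)^3}|J(t)|^2,\qquad J(t)=\sum_x\kappa(x,tx,z_0).$$
Up to sign, $J$ is the trace function of the sheaf $\mathcal F$ on $T\setminus\{1\}$ given by $H^1_c$ in the variable $x$. Over the quadratic extension of the residue field, we may take $T$ diagonal and $z_0=1$. The argument of $\chi$ is then a constant times
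$$\frac{1-t}{(1-1/x)(1-tx)}.$$
Thus, up to a twist by a Kummer sheaf in $1-t$, the sheaf $\mathcal F$ becomes the multiplicative convolution of $\mathcal L_{\bar\chi(1-u)}$ with itself. This is a hypergeometric sheaf of type $(2,2)$, whose two characters at $0$ are trivial and whose two characters at $\infty$ are not. By \cite[Theorem 8.4.2]{Katz}, $\mathcal F$ is lisse of rank $2$, tame, geometrically irreducible and pure of weight $1$, and its monodromy at $t=0$ is unipotent.

Let $\mu$ be a character of $T$. If $\mu\neq1$, the monodromy at $0$ shows that $\mathrm{End}(\mathcal F)\otimes\mathcal L_\mu$ has no geometric coinvariants. If $\mu=1$, the coinvariants are the scalars, by irreducibility. The Betti numbers are bounded, by tameness. Deligne's theorem \cite{Del} therefore gives
$$\sum_{t\in T\setminus\{1\}}\mu(t)|J(t)|^2=p^2\one_{\mu=1}+O(p^{3/2}).$$
Hence $\EE_{t\neq1}\mu(t)(\tau(t)-p^{-1})\ll p^{-3/2}$ for all $\mu$. Summing (\ref{eigenvalue}) over conjugacy classes, we get $\lambda_\sigma\ll p^{-3/2}$.
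\end{proof}

Now let $\f q$ be squarefree. Extend the $f_i$ by zero to $\prod_{\f p}\PP^1$, and apply Cauchy--Schwarz in $z$. The square of the form in Part \ref{partone} is then
$$\ll q^\eps\|f_3\|^2\,\Bigl\langle\Bigl(\bigotimes_{\f p|\f q}\mathcal M_{\f p}\Bigr)Y_2,\,Y_1\Bigr\rangle,$$
where $Y_i$ is a positive semidefinite operator on $\bigotimes\mathrm{St}_{\f p}$ with $\tr\,Y_i\leq\|f_i\|^2$. Expand the tensor product by Lemma \ref{sixj}. A prime at which we select the second term gives a factor at most $p^{-2}$, and replaces $Y_1,Y_2$ by their partial traces. These are positive semidefinite with unchanged trace, so their Hilbert--Schmidt norms are at most $\|f_i\|^2$. Every other prime gives a factor $O(p^{-3/2})$. This proves Part \ref{partone} for squarefree $\f q$.

\subsection{Squarefull moduli}

We use the notation of Part \ref{parttwo}. An \emph{edge} is a triple $e=(x,y,z)$ of representatives modulo $\f l$ with $\kappa(e)\neq0$. The logarithmic derivatives of $(x-y)/((1-xz)(1-yz))$ are
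\begin{equation}\label{derivatives}
\lambda_x=\frac1{x-y}+\frac z{1-xz},\qquad \lambda_y=\frac1{y-x}+\frac z{1-yz},\qquad \lambda_z=\frac x{1-xz}+\frac y{1-yz}.
\end{equation}
We have $\lambda_x\lambda_y=-(x-y)^{-2}$, so $\lambda_x$ and $\lambda_y$ are units. The \emph{vertices} of $e$, of types $1,2,3$, are the points $(x,\lambda_x)$, $(y,\lambda_y)$, $(z,\lambda_z)$ of $(\f o/\f l)^2$.

\begin{lemm}\label{blocks}
There are a unit $c$ and residues $\nu_e$, depending only on $\chi$, and functions $F_2,F_3\geq0$ on $(\f o/\f l)^2$ with $\sum F_i^2\ll l\|f_i\|^2$, such that
$$|\mathcal T|\leq\frac1{l^3(bm)^{1/2}}\sum_e\max_{s\bmod\f b}\bigl\|\mathcal Gf_1(x,c\lambda_x+s\varpi_{\f m/\f b},\nu_e)\bigr\|\,F_2(y,\lambda_y)\,F_3(z,\lambda_z).$$
\end{lemm}
\begin{proof}
Since $\f q|\f l^3$ and $\chi$ is primitive, there is a unit $c$ such that $\chi(1+u)=\psi_{\f q}(c(u-u^2/2))$ for $u\in\f l$. Here the quadratic term is omitted at the primes not dividing $\f b$. For $t=(t_1,t_2,t_3)$ modulo $\f m$, this gives
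$$\kappa(e+\varpi_{\f l}t)=\kappa(e)\,\psi_{\f m}\bigl(c(\lambda_xt_1+\lambda_yt_2+\lambda_zt_3)\bigr)\,\psi_{\f b}(Q(t)),$$
where $Q$ is a quadratic form modulo $\f b$. Its mixed coefficients are the units $c(x-y)^{-2}$, $c(1-xz)^{-2}$, $c(1-yz)^{-2}$. We can therefore write
$$Q(t)=\alpha_0(\alpha_1t_1+\alpha_2t_2+\alpha_3t_3)^2+\nu_1t_1^2+\nu_2t_2^2+\nu_3t_3^2$$
with units $\alpha_j$ and $\alpha_1=1$. Put $\nu_e=\nu_1$. By the evaluation of quadratic Gauss sums, $\psi_{\f b}(\alpha_0u^2)=b^{-1/2}\sum_{s\bmod\f b}\epsilon_s\psi_{\f b}(su)$ with $|\epsilon_s|=1$. This separates the three variables. The average over the block $e+\varpi_{\f l}t$ is thus at most $b^{-1/2}\sum_s\prod_i\|\tilde f_i(s)\|$ in modulus, where
$$\tilde f_2(s)=\EE_{t\bmod\f m}f_2(y+\varpi_{\f l}t)\,\psi_{\f m}(c\lambda_yt)\,\psi_{\f b}(\nu_2t^2+s\alpha_2t),$$
and $\tilde f_1,\tilde f_3$ are defined likewise. Now $\tilde f_1(s)$ is $m^{-1/2}$ times the value of $\mathcal Gf_1$ in the statement. By Parseval's identity modulo $\f b$, we have $\sum_s\|\tilde f_2(s)\|^2=F_2(y,\lambda_y)^2$, where
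$$F_2(y,\zeta)^2=\EE_{t_0\bmod\f b}\Bigl\|\EE_{t\equiv t_0\ (\f b)}f_2(y+\varpi_{\f l}t)\psi_{\f m}(c\zeta t)\Bigr\|^2.$$
This depends on $\zeta$ only modulo $\f m/\f b$, a divisor of $\f l$ of bounded index. Parseval's identity gives $\sum F_2^2\ll l\|f_2\|^2$. The same applies to $f_3$, and Cauchy--Schwarz in $s$ finishes the proof.
\end{proof}

\begin{lemm}\label{graph}
\begin{enumerate}
\item[(i)] An edge is determined by its vertex of type $2$ or $3$ together with either one of its two remaining coordinates.
\item[(ii)] In the bipartite graph on the vertices of types $2$ and $3$, each edge begins $O(l^{1+\eps})$ closed walks of length $4$.
\item[(iii)] If $\f l$ is an odd prime, two distinct vertices of type $1$, or of type $3$, have at most two common neighbours of type $2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Claim (i) is visible from (\ref{derivatives}).

For (ii), attach to a vertex $(z,\zeta)$ of type $3$ the polynomial $P(Y)=2Y(1-Yz)-\zeta(1-Yz)^2$. By (\ref{derivatives}), each neighbour $(y,\lambda_y)$ satisfies $P(y)=1/\lambda_y$. With $u=1/\lambda_y$ and $v=-z/(1-yz)$, one computes
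$$P(y+s)=u(1+sv)^2+2s(1+sv).$$
A closed walk through the given edge is determined by two data: the parameter $v'$ of the second neighbour of $(y,\lambda_y)$, and the first coordinate $y+s$ of the second neighbour of $(z,\zeta)$. The two polynomials must agree at $y+s$, that is,
\begin{equation}\label{cycle}
(v-v')\,s\,(2u+s\alpha)\equiv0\pmod{\f l},\qquad \alpha=2+u(v+v').
\end{equation}
The congruence $s(2u+s\alpha)\equiv0\pmod{\f p^j}$ has $O(1)$ solutions. Indeed, let $j_0=\mathrm{ord}_{\f p}2$; we may assume $j>2j_0$. If $\mathrm{ord}_{\f p}s>j_0$, then $s\in\f p^{j-j_0}$. Otherwise $2u+s\alpha\in\f p^{j-j_0}$, which forces $\mathrm{ord}_{\f p}\alpha\leq j_0$ and determines $s$ modulo $\f p^{j-2j_0}$. So for each $v'$, (\ref{cycle}) has $\ll l^\eps\norm{\gcd(v-v',\f l)}$ solutions $s$. Summing over $v'$ gives (ii).

For type $3$, claim (iii) follows from (\ref{cycle}) with $v\neq v'$. A common neighbour of two vertices $(x,\xi)\neq(x',\xi')$ of type $1$ is determined by $y$, and $y$ is a root of the nonzero polynomial $\xi(x-Y)^2-\xi'(x'-Y)^2$.
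\end{proof}

\begin{proof}[Proof of Part \ref{parttwo}]
Our measure is the distribution of $(x,c\lambda_x+s\varpi_{\f m/\f b},\nu_e)$, for uniform $e$ and $s$. Its middle entry is a unit. Let $M_1$ and $M_2$ be the adjacency matrices of the graph in Lemma \ref{graph}(ii), with the edge $e$ weighted by $G_1(x)$ and by $\max_sG_2$, respectively.

By Lemma \ref{graph}(i), each $x$ occurs at most once in any row or column. So Schur's test gives $\|M_1\|\leq l\,\EE G_1$. By Lemma \ref{graph}(ii) and the inequality of the means,
$$\|M_2\|^4\leq\tr\bigl((M_2M_2^*)^2\bigr)\ll l^{1+\eps}\sum_eM_2(e)^4\leq l^{4+\eps}\,b\,\|G_2\|_4^4.$$
Lemma \ref{blocks} now bounds $\mathcal T$ by $l^{-1+\eps}m^{-1/2}b^{-1/4}(\EE G_1+\|G_2\|_4)\|f_2\|\|f_3\|$, up to a constant. By (\ref{sizes}), this is the claim.
\end{proof}

\begin{proof}[Proof of Part \ref{partone}]
The squarefree case has been settled, and we adjoin the factors $\f p^2$ one at a time. So it suffices to show that $\mathcal T\ll p^{-3/2}\prod\|f_i\|$ for $\f q=\f p^2$ and vector-valued $f_i$. For $\f p|2$ this is trivial.

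For odd $\f p$ we have $l=m=p$ and $b=1$. Put $F_1(x,\zeta)=p^{-1/2}\|\mathcal Gf_1(x,c\zeta,0)\|$, so that $\sum F_1^2\leq p\|f_1\|^2$. Lemma \ref{blocks} says that $|\mathcal T|\leq p^{-3}\sum_eF_1F_2F_3$. Cauchy--Schwarz over the vertices of type $2$ gives
$$\Bigl(\sum_eF_1F_2F_3\Bigr)^2\leq\Bigl(\sum F_2^2\Bigr)\sum_{e,e'}F_1(e)F_1(e')F_3(e)F_3(e'),$$
where $e,e'$ share their vertex of type $2$. By Lemma \ref{graph}(i), the terms $e=e'$ of the last sum contribute at most $\sum F_1^2\sum F_3^2$. If $e\neq e'$, their vertices of type $1$ differ, and so do their vertices of type $3$. By Cauchy--Schwarz and Lemma \ref{graph}(iii), these terms contribute at most $2\sum F_1^2\sum F_3^2$. Since $\sum F_i^2\ll p\|f_i\|^2$, the bound follows.
\end{proof}

\section{The subconvex bound for twisted $\GL_2$ $L$-functions}

We return to the setting of Theorem \ref{main}. Factor $\f q=\f q_0\f q_1\f q_2$, where $\f q_2$ is the product of those $\f p^k\parallel\f q/\f q_1$ with $k\geq2\,\mathrm{ord}_{\f p}\f c$. Then $\f q_2$ is squarefull, and $\f q_0|\gcd(\f c,\f q)^2$. Put $\f r=\f q_1\f q_2$, and let $\f s$ be the part of the conductor of $\pi\otimes\chi$ coprime to $\f r$. Since $\f s|\f{cq}_0^2$,
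\begin{equation}\label{conductors}
\norm{\f s}^{1/2}\norm{\f r}^{3/4}\leq\norm{\f c\gcd(\f c,\f q)}^{1/2}q^{3/4}.
\end{equation}
We restrict $\chi$ and $\omega$ to $\prod_{\f p|\f r}\f o_{\f p}^\times$ to obtain characters modulo $\f r$, and we form $\kappa$ modulo $\f r$. Let $\eta=\omega\chi^2$.

\subsection{Choice of the test vectors}

We choose $\phi\in\pi$ through its Whittaker function $W=\prod W_v$. For $\f p|\f r$, let $W_{\f p}$ be the newvector of $\pi_{\f p}$. For $\f p\nmid\f r$, let $\chi(\det)W_{\f p}$ be the newvector of $\pi_{\f p}\otimes\chi_{\f p}$. In both cases we normalize by $W_{\f p}(a(\delta^{-1}))=1$.

For $z$ modulo $\f r$, let $\Phi_z=\Phi_\infty\otimes\varphi_z$. At $\f p\nmid\f{rs}$, the component of $\varphi_z$ is the indicator of $\f o_{\f p}^2$. At $\f p^k\parallel\f{rs}$, it is
$$(c,d)\mapsto p^{k/2}\,\bar\eta(d)\,\one_{\f o_{\f p}^\times}(d)\,\one_{\f p^k}(c+dz),$$
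where $z=0$ for $\f p|\f s$.

At infinity, we need the Rankin--Selberg integral of $\chi(\det)W_\infty$, $\overline{W_{1/2,\infty}}$ and $\Phi_\infty$ to be nonzero at $s=1/2$. It converges absolutely there, as $\theta<1/2$. To make it nonzero, take $W_\infty$ with $\int(W_\infty\overline{W_{1/2,\infty}})(a(u))\chi(u)|u|^{-1/2}d^\times u\neq0$, and let $\Phi_\infty$ concentrate at $(0,1)$. By density, we may take $W_\infty$ to be $K_\infty$-finite.

These choices are uniform. Realize $W_\infty$ as the Jacquet integral of a flat section in a principal series. Then this local integral, and the archimedean integrals in Lemma \ref{rankin}, vary continuously with the parameters of $\pi_\infty$ and $\chi_\infty$. The parameters lie in a compact set, so finitely many choices suffice. The archimedean integral is thus $\gg1$, and all constants depending on $W_\infty$ and $\Phi_\infty$ are bounded.

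Put $g_x=n(x)a_{\f r}$ and
$$\mathcal T(g)=\EE_{x,y,z\bmod\f r}\kappa(x,y,z)\,\bar\omega(1-yz)\,E(gg_x)\,\phi(gg_y)\,E(g,1/2;\Phi_z,\eta).$$

\begin{lemm}\label{period}
We have $|L(1/2,\pi\otimes\chi)|^2\lle\norm{\f s}^{1/2}\norm{\f r}^{3/2}\int_X|\mathcal T(g)|\,dg$.
\end{lemm}
\begin{proof}
Fix $x,y,z$ with $\kappa\neq0$. For large $\Re s$, unfolding gives
$$\int_X\chi(\det g)E(gg_x)\phi(gg_y)E(g,s;\Phi_z,\eta)\,dg\doteq D^{1/2}\prod_vI_v,$$
where $I_v$ is the local Rankin--Selberg integral of $\chi(\det g)W_v(gg_y)$, $\overline{W_{1/2,v}(gg_x)}$ and $\Phi_{z,v}$. At each finite place we take out the factor $\bar\chi_{\f p}(\delta)|\delta|_{\f p}^{1-s}$. At $s=1/2$ these factors cancel $D^{1/2}$ in modulus.

What remains at $\f p\nmid\f{rs}$ is $L_{\f p}(s,\pi\otimes\chi)^2$. At $\f p^k\parallel\f{rs}$ and for $z=0$, the section attached to $\varphi_z$ is supported on $B(F_{\f p})\bar n(\f p^k)$, and equals $p^{k/2}|u|^s$ on $a(u)\bar n(\f p^k)$. Both Whittaker factors are right invariant under $\bar n(\f p^k)$. For $\f p|\f s$ we therefore get $p^{-k/2}(1+1/p)^{-1}L_{\f p}(s,\pi\otimes\chi)^2$, the local $L$-factor having degree at most one.

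Now let $\f p^k\parallel\f r$. Then $L_{\f p}(s,\pi\otimes\chi)=1$, since $k>\mathrm{ord}_{\f p}\f c$. Locally at $\f p$,
$$\bar n(-z)g_y=g_{y^*}\begin{pmatrix}1+y^*z&0\\-z\varpi_{\f p}^k&1-yz\end{pmatrix},\qquad y^*=\frac y{1-yz}.$$
The substitution $g\mapsto g\bar n(-z)$ thus replaces $(x,y,z)$ by $(x^*,y^*,0)$, at the cost of a factor $\omega(1-yz)$. Consequently
$$I_{\f p}=\frac{\omega(1-yz)}{p^{k/2}(1+1/p)}\int_{F_{\f p}^\times}\chi(u)\,\psi(u(y^*-x^*))\,(W_{\f p}\overline{W_{1/2,\f p}})(a(u\varpi_{\f p}^k))\,|u|^{s-1}d^\times u.$$
Here $x^*-y^*=(x-y)/((1-xz)(1-yz))$ is a unit. As $\chi_{\f p}$ has conductor $\f p^k$, only $u\in\delta^{-1}\varpi_{\f p}^{-k}\f o_{\f p}^\times$ contributes, and there the integral is a Gauss sum. At $s=1/2$, what remains of $I_{\f p}$ is the $\f p$-component of $\bar\kappa(x,y,z)\omega(1-yz)$, times a number of modulus $p^{-3k/2}(1-p^{-2})^{-1}$ that does not depend on $x,y,z$.

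Finally, modulo each $\f p|\f r$ at least a quarter of all triples have $\kappa\neq0$. Averaging over $x,y,z$ proves the lemma.
\end{proof}

\subsection{Estimate of the integrand}

Write $\f q_2=\f{lm}$ as in the previous section, and form the operator $S$ with this $\f m$. We regard
$$f_1(x)=E(gg_x),\qquad f_2(y)=\phi(gg_y),\qquad f_3(z)=E(g,1/2;\Phi_z,\eta)$$
as functions modulo $\f q_2$ with values in $L^2(\f o/\f q_1)$. By Part \ref{partone}, the kernel $\kappa$ modulo $\f q_1$ defines a trilinear form of norm $\lle\norm{\f q_1}^{-3/4}$ on these spaces. The factor $\bar\omega(1-yz)$ is $\f l$-periodic, by the definition of $\f q_2$. So Part \ref{parttwo} applies to $\mathcal T(g)$.

Given $\xi$ and $\nu$, choose $k\in I$ whose inverse acts on $\f o/\f m$ by
$$t\mapsto\frac{\xi t}{1-\nu\xi^{-1}\varpi_{\f m/\f b}t}\equiv\xi t+\nu\varpi_{\f m/\f b}t^2.$$
We have $kn(t)a_{\f m}K=n(kt)a_{\f m}K$. Hence $\mathcal Gf_1(x,\xi,\nu)$ is the function $x_1\mapsto SE(gn(x_1)a_{\f q_1}j)$ on $\f o/\f q_1$, where $j=n(x)a_{\f l}k$. By Proposition \ref{oscillating} and (\ref{weight}),
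$$\|\mathcal Gf_1(x,\xi,\nu)\|^2\lle w(gn(x)a_{\f l})+T_{\f q_1}h(gj).$$
We take $G_1$ and $G_2$ to be suitable multiples of the square roots of these two terms. By (\ref{weight}) again, $\EE G_1\lle w(g)^{1/2}$.

Write $T_{\f q_1}h=h_0+h_1$, where $h_0\geq0$ is the projection to $L_{\mathrm{sp}}$. Let $\tilde h_i(g)$ be the $L^2$-norm of $h_i(gj)$ with respect to the measure of Part \ref{parttwo}. Then $\|G_2\|_4^2\lle\tilde h_0+\tilde h_1$. By (\ref{gap}),
\begin{equation}\label{hone}
\|\tilde h_1\|_2=\|h_1\|_2\lle D^{1/2}\norm{\f q_1}^{-1/2+\theta}.
\end{equation}
The translate $h_0(\cdot j)$ depends only on $\det k$ modulo squares, which takes $\lle1$ values. Therefore
\begin{equation}\label{hzero}
\tilde h_0\in L_{\mathrm{sp}},\qquad \|\tilde h_0\|_1\lle\|h\|_1\lle D.
\end{equation}
Part \ref{parttwo} now gives
\begin{equation}\label{pointwise}
\mathcal T(g)\lle\norm{\f r}^{-3/4}\,(w+\tilde h_0+\tilde h_1)(g)^{1/2}\,\|f_2\|\,\|f_3\|.
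\end{equation}

\subsection{Proof of Theorem \ref{main}}

The function $w+\tilde h_0+\tilde h_1$ is $K_{\f s}$-invariant. We integrate (\ref{pointwise}) over $X$, applying Cauchy--Schwarz along $K_{\f s}$. Up to scalars of modulus $1$, the $K_{\f s}$-translates of the $\varphi_z$ form an orthogonal family of at least $\norm{\f{rs}}$ functions of norm at most $1$. So the $K_{\f s}$-average of $\|f_3\|^2$ is at most the function $\mathcal E$ of level $\f{rs}$. By Proposition \ref{fourth}, there is a small $\beta$ such that
\begin{equation}\label{integral}
\int_X|\mathcal T|\lle\norm{\f r}^{-3/4}\int_XA\,(\beta+w\one_{X_c})^{1/2}(w+\tilde h_0+\tilde h_1)^{1/2},
\end{equation}
where $A(g)^2=\int_{K_{\f s}}\EE_y|\phi(gkg_y)|^2dk$.

Lemma \ref{rankin} applies to each translate $\phi(\cdot kg_y)$. Hence
$$\|A\|_2^2\lle D,\qquad \int_XA^2(w+\hgt^{1+3\eps})\lle D^{1/2}.$$
Moreover, $A^2$ is orthogonal to $\mu\circ\det$ unless $\pi\otimes\mu\cong\pi$, and this holds for at most four characters $\mu$. By (\ref{volumes}) and (\ref{hzero}),
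$$\int_XA^2\tilde h_0\leq\frac{4\|A\|_2^2\|\tilde h_0\|_1}{\vol(X)}\lle D^{1/2}.$$

We split the integral on the right of (\ref{integral}) into four parts. To each we apply Cauchy--Schwarz, using these bounds together with (\ref{weight}), (\ref{cuspvolume}), (\ref{hone}) and (\ref{hzero}):
\begin{align*}
\int_XA\beta^{1/2}(w+\tilde h_0)^{1/2}&\leq\Bigl(\int_XA^2(w+\tilde h_0)\Bigr)^{1/2}\|\beta\|_1^{1/2}\lle D^{3/4},\\
\int_XA\beta^{1/2}\tilde h_1^{1/2}&\leq\|A\|_2\bigl(\|\beta\|_2\|\tilde h_1\|_2\bigr)^{1/2}\lle D\norm{\f q_1}^{-1/4+\theta/2},\\
\int_{X_c}Aw^{1/2}(\tilde h_0+\tilde h_1)^{1/2}&\leq\Bigl(\int_XA^2w\Bigr)^{1/2}\bigl(\|\tilde h_0\|_1+\vol(X_c)^{1/2}\|\tilde h_1\|_2\bigr)^{1/2}\lle D^{3/4},\\
\int_{X_c}Aw&\ll\Bigl(\int_XA^2\hgt^{1+3\eps}\Bigr)^{1/2}\Bigl(\int_{X_c}\hgt^{1-\eps}\Bigr)^{1/2}\lle D^{3/4}.
\end{align*}
Lemma \ref{period} now yields
$$|L(1/2,\pi\otimes\chi)|^2\lle\norm{\f s}^{1/2}\norm{\f r}^{3/4}\Bigl(D^{3/4}+D\norm{\f q_1}^{-1/4+\theta/2}\Bigr).$$
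Inserting (\ref{conductors}), taking square roots and rescaling $\eps$, we obtain Theorem \ref{main}. Corollary \ref{maincoro} follows on taking $\theta=7/64$ and comparing the two terms, since $\f q_1=\f q$ in cases (b) and (c). \qed

\end{document}
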